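\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[english]{babel}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{open}{Open Question}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dgr}{\mathrm{d_{gr}}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf Self-avoiding walks swell on the uniform infinite planar quadrangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the self-avoiding walk on a fixed sample of the uniform infinite planar quadrangulation (UIPQ). Volume growth forces a walk of $n$ steps to reach distance about $n^{1/4}$. We improve this by a power of $n$: with high probability, all but a stretched exponentially small fraction of the self-avoiding walks of length $n$ reach distance $n^{2/7-o(1)}$. The proof cuts a confined walk along a geodesic and trades its pieces for pieces in remote slices, where the lattice is slightly more favorable. The same source of disorder shows that the random-cluster model on the UIPQ has no first-order phase transition, whatever the cluster weight $q\geq1$.
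\end{abstract}

\section*{Introduction}

Many models of statistical mechanics become solvable on a random planar map, provided that the map and the model are sampled together. This is the \emph{annealed} setting. Far less is known in the \emph{quenched} setting, where the map is drawn first and then frozen. This paper is about the quenched self-avoiding walk.

\medskip

The uniform infinite planar quadrangulation $Q_\infty$ is the local limit of uniform rooted quadrangulations of the sphere, constructed by Krikun \cite{Kri05}. We write $\rho$ for the origin of its root edge and $\dgr$ for its graph distance. A \emph{self-avoiding walk} of length $n$ is a path of $n$ edges that starts at $\rho$ and whose vertices $\omega_0,\dots,\omega_n$ are distinct. Walks that use different parallel edges are different. Given $Q_\infty$, let $Z_n$ be the number of these walks and let $\mathsf P_n$ be the uniform probability measure on them.

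The annealed walk is well understood. Curien and Miermont \cite{CM15} obtained it by zipping the boundary of a quadrangulation with a simple boundary, and showed that its displacement after $n$ steps is at most $n^{1/2+o(1)}$. They asked for a lower bound. Caraceni and Curien \cite{CC19} proved that the displacement is of order $n^{1/2}$, and Gwynne and Miller \cite{GM21} identified the scaling limit as $\mathrm{SLE}_{8/3}$ on Liouville quantum gravity. These results concern a lattice that has been biased by the walk. Indeed, the lattice carrying the two-sided annealed walk is singular with respect to the UIPQ \cite{CC19}, and the results give no information on $\mathsf P_n$.

Balls of radius $r$ in the UIPQ have about $r^4$ vertices \cite{CD06}, so every self-avoiding walk of length $n$ reaches distance about $n^{1/4}$. To our knowledge nothing better was known for $\mathsf P_n$, and the walk could have been space-filling. Our main result excludes this.

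\begin{theorem}\label{main}
For every $\alpha\in(0,2/7)$, the UIPQ satisfies
$$\mathsf P_n\Big(\max_{0\leq i\leq n}\dgr(\rho,\omega_i)\leq n^{\alpha}\Big)\ \leq\ \exp\big(-n^{3/7}\big)$$
with probability tending to $1$ as $n\to\infty$.
\end{theorem}

The value $1/4$ is also the displacement exponent conjectured by Benjamini and Curien \cite{BC13} for the simple random walk on the UIPQ, and established for triangulations by Gwynne and Hutchcroft \cite{GH20}. Theorem \ref{main} is thus a counterpart of the classical prediction that self-avoidance makes a planar walk swell by a power of its length, see \cite{MS93}. We do not expect $2/7$ to be the true exponent, and we prove no upper bound.

\medskip

Let us describe the mechanism. A region of radius $r$ has about $r^4$ edges, so its density of multiple edges fluctuates by about $r^{-2}$. The logarithm of the number of walks of length $n$ in the region therefore fluctuates by at least $n/r^2$. A journey to another region costs only $r$. For $n\gg r^3$, it should thus pay to leave the region of the origin for a better one. The difficulty is that a walk may seal off its own starting point, so that it cannot be entered from outside. We cut it along a geodesic ray, sort the arcs into boundedly many families, and rewire each family in a separate region. The regions have to be chosen so that the total length remains $n$. This forces us to look farther than distance $r$, and lowers the exponent from $1/3$ to $2/7$.

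Comparing the square root of a volume with the size of a boundary is the idea of Imry and Ma \cite{IM75}, made rigorous by Aizenman and Wehr \cite{AW90}. Small changes of measure are a known way to bound fluctuations from below \cite{Cha19}, and Lacoin \cite{Lac14} applied a change of measure to self-avoiding walks on percolation clusters. Cutting a walk into pieces that can be concatenated goes back to Hammersley and Welsh \cite{HW62}. The regions we use are the slices of \cite{BG12,LG13}.

\medskip

The same disorder also acts on spin systems. Let $\phi^0_{p,q}$ and $\phi^1_{p,q}$ be the free and wired random-cluster measures on $Q_\infty$, see \cite{Gri06}. On $\Z^2$ the two measures differ at the critical point when $q>4$ \cite{DGHMT21}. Simulations by Baillie, Janke and Johnston \cite{BJJ96} indicated that this first-order transition disappears on a frozen random map. A short argument in the manner of \cite{AW90} confirms it for the UIPQ.

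\begin{theorem}\label{fk}
For every $q\geq1$ and $p\in(0,1)$, almost surely $\phi^0_{p,q}=\phi^1_{p,q}$. Moreover, the mean probability that the root edge is open is a continuous function of $p$.
\end{theorem}

\medskip

Section \ref{sec:trees} recalls the tree encoding of the UIPQ and introduces slices. Section \ref{sec:surgery} explains how to cut a walk and how to rewire its pieces. In Section \ref{sec:better} we show that favorable slices are not too rare, and in Section \ref{sec:proof} we prove Theorem \ref{main}. The last section contains the proof of Theorem \ref{fk} and some questions. Throughout, $c$ denotes a finite constant that may change from line to line.

\section{Trees and slices}\label{sec:trees}

\subsection{The tree encoding of the UIPQ}

A \emph{labeled tree} is a plane tree whose vertices carry integer labels $\ell$, equal to $0$ at the root and varying by at most $1$ along each edge. If $\theta$ is finite, $|\theta|$ is its number of edges and $\dep(\theta)=-\min\ell$. Let $\Theta$ be the critical geometric Galton--Watson tree with independent uniform label increments in $\{-1,0,1\}$. Its law is
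$$\pi(\theta)=\tfrac12\,12^{-|\theta|}.$$
We will use the standard bounds
\begin{equation}\label{tails}
P(|\Theta|\geq x)\leq cx^{-1/2},\qquad P(\mathrm{height}(\Theta)\geq x)\leq cx^{-1},\qquad P(\max_\Theta|\ell|\geq x)\leq cx^{-2},
\end{equation}
see \cite[Lemma 12]{CMM13} for the last one. Also, the total size of $k$ independent copies of $\Theta$, divided by $k^2$, converges in law to a positive random variable.

The infinite tree $T_\infty$ consists of a spine $\varnothing=s_0,s_1,\dots$, whose labels form a random walk with uniform steps in $\{-1,0,1\}$, and of independent copies of $\Theta$ grafted on both sides of every spine vertex. Ancestors and descendants are taken with respect to the root $\varnothing$. List the corners in contour order as $(c_i)_{i\in\Z}$, with $c_0$ the root corner. We think of $i$ as time, and we call the sides $i\geq0$ and $i<0$ \emph{forward} and \emph{backward}. The \emph{successor} of $c_i$ is the first later corner with label $\ell(c_i)-1$. Draw an edge $e_i$ from every $c_i$ to its successor and erase the tree. This gives a quadrangulation $\Phi(T_\infty)$ of the plane. By \cite{CMM13}, when it is rooted at $e_0$ with a uniformly chosen orientation, it is the UIPQ. We take $Q_\infty=\Phi(T_\infty)$ from now on.

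Labels change by exactly $1$ along the edges of $Q_\infty$. Hence the iterated successors of any corner form a geodesic. For $c_0$ we get a geodesic ray $\Gamma=(g_0,g_1,\dots)$, where $g_k$ is the first vertex with label $-k$ in the forward contour. Note that $\dgr(\varnothing,g_k)=k$ and that $\rho\in\{g_0,g_1\}$.

We will often use the \emph{cactus bound}:
\begin{equation}\label{cactus}
\begin{array}{c}\text{if $x$ lies on the path from $u$ to $w$ in $T_\infty$, then every path}\\ \text{from $u$ to $w$ in $Q_\infty$ visits a label at most $\ell(x)$.}\end{array}
\end{equation}
Indeed, an edge $e_i$ that joins two components of $T_\infty\setminus\{x\}$ passes over a corner of $x$, so $\ell(c_i)\leq\ell(x)$.

\paragraph{Subtrees along the contour.}
Count a step of the contour as $-1$ if it goes towards infinity in $T_\infty$, and as $+1$ otherwise. These steps form a two-sided simple random walk which encodes the shape of the tree. In particular the law of $T_\infty$ is unchanged if we re-root it at $c_i$ and shift the labels.

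Let $\tau_i$ be the tree explored from time $i$ until just before this walk first goes below its value at time $i$. It is rooted at the vertex of $c_i$ and occupies the times $i,\dots,i+2|\tau_i|$. Let $T_i^*$ be the tree that remains when the edges of $\tau_i$ are erased, rooted at the corner where $\tau_i$ stood. Labels in both trees are shifted so that the root has label $0$. For $i\geq0$, the tree $\tau_i$ has law $\pi$, and it is independent of the pair formed by $T_i^*$ and the exploration up to time $i$. The tree $T_i^*$ has the law of $T_\infty$ conditioned on the event $|\tau_0|=0$, whose probability is $1/2$.

\begin{lemma}\label{rough}
Let $\sigma(x)$ be the first time $i\geq0$ at which the contour visits a spine vertex with label $-x$.
\begin{itemize}
\item[$(i)$] The families $\big(x^{-4}\sigma(x)\big)_{x\geq1}$ and $\big(t^{-1/4}\max_{0\leq i\leq t}|\ell(c_i)|\big)_{t\geq1}$ are tight.
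\item[$(ii)$] For every $\eps>0$, with probability tending to $1$, all vertices of $Q_\infty$ within distance $n$ of $\varnothing$ have degree at most $n^\eps$.
\end{itemize}
\end{lemma}

\proof The spine needs of order $x^2$ steps to reach the label $-x$, and the trees grafted on these steps have total size of order $x^4$. By time $t$ the contour has met of order $t^{1/2}$ spine vertices. Their labels are of order $t^{1/4}$, and so are the labels in the grafted trees, by \eqref{tails}. This gives $(i)$.

By \eqref{cactus}, the ball of radius $n$ contains no descendant of the first spine vertex with label $-n-1$. So, with probability tending to $1$, each of its vertices has a corner $c_i$ with $|i|\leq n^5$. The degree of the origin of the UIPQ has an exponential tail \cite[Proposition 9]{BC13}. The same then holds for $\varnothing$, and by re-rooting for the vertex of each $c_i$. A union bound gives $(ii)$.\endproof

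\subsection{Slits and slices}

Let $T$ be an infinite tree as above. Cutting $\Phi(T)$ along its ray $\Gamma$ gives a quadrangulation $H(T)$ of the half-plane, with a simple boundary $(b_k)_{k\in\Z}$. Here $b_0=g_0$, and $b_k,b_{-k}$ are the two copies of $g_k$. The copy $b_{-k}$ receives the edges that go from a backward corner to the first forward corner of $g_k$, and $b_k$ keeps the other edges that are not on $\Gamma$.

There is a similar map for a finite labeled tree $\theta$. List its corners as $c_0,\dots,c_{2|\theta|}$, with the root corner appearing at both ends. Let $b_0$ be the root, and add a path $b_0,b_{-1},b_{-2},\dots$ in which $b_{-k}$ is a new vertex with label $-k$. Join each $c_i$, $i<2|\theta|$, to the first later corner with label $\ell(c_i)-1$, or to the new vertex with that label if there is no such corner. The result is the \emph{slice} $S(\theta)$. For $1\leq k\leq\dep(\theta)$, let $b_k$ be the first vertex of $\theta$ with label $-k$. For $k>\dep(\theta)$, put $b_k=b_{-k}$. The vertices $b_k$ form the \emph{boundary} of the slice, and its other vertices are called \emph{inner}.

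Fix $i$, and write $b_k$ and $b_k^*$ for the boundary vertices of $S(\tau_i)$ and $H(T_i^*)$. A corner of $\tau_i$ with no successor in $\tau_i$ is sent to the first corner after $\tau_i$ with the right label. A corner before $\tau_i$ with no successor up to time $i$ is sent to the first corner after time $i$ with the right label. It follows that
\begin{equation}\label{glue}
Q_\infty\ \text{ is obtained from $S(\tau_i)$ and $H(T_i^*)$ by gluing $b_k$ to $b^*_{-k}$ for all $k\in\Z$,}
\end{equation}
together with the corresponding boundary edges. The only vertices of $H(T_i^*)$ that become identified with each other are $b_k^*$ and $b^*_{-k}$, for $k>\dep(\tau_i)$.

\subsection{Buds}\label{sec:buds}

A \emph{bud} of a labeled tree is a leaf, other than the root, whose label is one more than that of its parent. Let $\red(\theta)$ be the tree obtained by deleting all the buds of $\theta$ at once. Its $2|\red(\theta)|+1$ corners, with the root corner again counted twice, are called \emph{slots}. The tree $\theta$ is recovered from $\red(\theta)$ by inserting some number $k_s$ of buds in each slot $s$. The only constraint is $k_s\geq k_s^0$, where $k_s^0=1$ if $s$ is the corner of a bud of $\red(\theta)$, and $k_s^0=0$ otherwise. From the formula for $\pi$ we see that, given $\red(\Theta)$, the variables $k_s-k_s^0$ are independent, with
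\begin{equation}\label{geom}
P\big(k_s-k_s^0=j\mid\red(\Theta)\big)=\tfrac{11}{12}\,12^{-j},\qquad j\geq0.
\end{equation}

A bud is never a successor, since the corner just before it has a smaller label. Its own successor is its parent. So a bud is an inner vertex of degree one in $S(\theta)$. The $k_s+1$ corners into which the slot $s$ is divided all have the same successor. They give a \emph{bundle} of $k_s+1$ parallel edges, where the very last corner of $\theta$ is assigned the edge $b_0b_{-1}$. Thus inserting a bud in $s$ adds one edge to the bundle of $s$ and one pendant edge, and changes nothing else.

\section{Cutting and rewiring}\label{sec:surgery}

In this section $n$, $\Delta$ and $5\leq J\leq r$ are positive integers.

\subsection{Systems of arcs}

Let $\theta$ be a finite labeled tree with $\dep(\theta)\geq3r$. We only consider self-avoiding paths in $S(\theta)$ whose labels are all larger than $-r$. Such a path is an \emph{arc} if it has length at least $2$, its endpoints are on the boundary and its other vertices are inner. If the endpoints are $b_k$ and $b_{k'}$, the integers $k,k'\in(-r,r)$ are the \emph{feet} of the arc. A \emph{system} is a set of edges of one of the following three types.
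\begin{itemize}
\item \emph{Long}: a union of disjoint arcs such that any two feet are at distance at least $J$.
\item \emph{Short}: a union of disjoint arcs such that the two feet of each arc are at distance less than $J$, while feet of different arcs are at distance at least $J$.
\item \emph{Final}: a single path that starts on the boundary and whose other vertices are inner.
\end{itemize}
The empty set is a system of each type. Note that every edge of a system has an inner endpoint. We let $N_{\kappa,m}(\theta)$ be the number of systems of type $\kappa$ whose number of edges lies in $[m,m+\Delta)$.

\subsection{Cutting a confined walk}

Let $Z_n^r$ be the number of self-avoiding walks of length $n$ whose labels are all larger than $-r$. Let $s$ be the first spine vertex with label $-3r$, and let $\Theta^\circ$ be the finite tree obtained from $T_\infty$ by removing the strict descendants of $s$. Put $K=16J+1$. Let $\kappa_1,\dots,\kappa_K$ be the list made of $8J$ long types, then $8J$ short types, then one final type.

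\begin{lemma}\label{cut}
If $g_0,\dots,g_r$ have degree at most $D$, then
$$Z_n^r\ \leq\ (D+1)^r\,(n+1)^K\,\max\,\prod_{j=1}^KN_{\kappa_j,m_j}(\Theta^\circ),$$
where the maximum is over nonnegative multiples $m_1,\dots,m_K$ of $\Delta$ such that
\begin{equation}\label{sum}
n-r-K\Delta\ \leq\ m_1+\dots+m_K\ \leq\ n.
\end{equation}
\end{lemma}

\proof A walk counted by $Z_n^r$ starts on $\Gamma$. Cut it at each of its visits to $\Gamma$. Some pieces are single edges between consecutive vertices of $g_0,\dots,g_{r-1}$. There are at most $r$ of these, and at most $(D+1)^r$ possibilities for the set they form. Every other piece lifts uniquely to $H(T_\infty)$.

By \eqref{cactus} the walk avoids the descendants of $s$. A corner of $\Theta^\circ$ with label larger than $-3r$ is joined to the same vertex in $S(\Theta^\circ)$ as in $H(T_\infty)$. The vertices $b_k$ with $|k|\leq3r$ are also the same in both maps. So the lifted pieces are arcs of $S(\Theta^\circ)$, except for the part of the walk after its last visit to $\Gamma$, which is a final system.

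Say that two of these arcs conflict if they have feet at distance less than $J$. Each integer is a foot of at most two arcs, so an arc conflicts with fewer than $8J$ others. We can therefore color the arcs with $8J$ colors so that conflicting arcs have different colors. Each color class is the union of a long system and a short system. We obtain $K$ systems, of types $\kappa_1,\dots,\kappa_K$, with between $n-r$ and $n$ edges in total. Together with the single edges they determine the walk. It remains to round their sizes down to multiples of $\Delta$, which can give at most $(n+1)^K$ different lists.\endproof

\subsection{Bypasses}

Say that an infinite tree $T$ is \emph{$J$-roomy} if $b_k$ and $b_{k'}$ are at distance more than $4$ in $H(T)$ whenever $|k-k'|\geq J$.

\begin{lemma}\label{roomy}
The tree $T_\infty$ fails to be $J$-roomy with probability at most $cJ^{-3/2}$.
\end{lemma}

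\proof We may assume that $J$ is large. Suppose that $|k-k'|\geq J$ and that a path of length at most $4$ joins $b_k$ to $b_{k'}$ in $H(T_\infty)$. Since $b_k$ has label $-|k|$, the numbers $|k|$ and $|k'|$ differ by at most $4$. So $k$ and $k'$ have opposite signs, and $|k|,|k'|\geq J/2-2$. Close the path in $Q_\infty$ by the segment of $\Gamma$ between $g_{|k|}$ and $g_{|k'|}$. We get a closed path of length at most $8$ that winds once around $\varnothing$ and stays at distance at least $J/2-6$ from it. It contains a cycle separating the ball of radius $\lfloor J/3\rfloor$ around $\rho$ from infinity.

Le Gall and Leh\'ericy \cite[Theorem 1]{LGL19} proved the following. For every $\beta<2$ there is a constant $c_\beta$ such that, for all $x\geq1$ and $\eta\in(0,1)$, the ball of radius $x$ is separated from infinity by a cycle of length at most $\eta x$ with probability at most $c_\beta\eta^\beta$. We apply this with $\beta=3/2$.\endproof

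\begin{lemma}\label{bypass}
Let $T$ be $J$-roomy and let $u\leq w$ be integers. There is a self-avoiding path in $H(T)$ from some $b_{u'}$ to some $b_{w'}$, with $u-J<u'<u$ and $w<w'<w+J$, which meets the boundary only at its endpoints and stays within distance $2$ of $I=\{b_u,\dots,b_w\}$.
\end{lemma}

We fix such a path and call it the \emph{bypass} of $[u,w]$. Since $T$ is $J$-roomy, the bypasses of two intervals at distance at least $J$ are disjoint.

\proof Consider the quadrangles that have a vertex in $I$, and add up their boundaries modulo $2$. The resulting set of edges has even degree at every vertex. An edge with an endpoint in $I$ belongs to it if and only if it is a boundary edge of $H(T)$, since the other such edges are counted twice. Remove the boundary path from $b_{u-1}$ to $b_{w+1}$. What is left avoids $I$ and has odd degree exactly at $b_{u-1}$ and $b_{w+1}$, so it contains a self-avoiding path between them. This path stays within distance $2$ of $I$. Keep the portion between its last visit to $\{b_k:k<u\}$ and its next visit to the boundary. The bounds on $u'$ and $w'$ hold because $T$ is $J$-roomy.\endproof

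\subsection{Rewiring}

Fix a time $i\geq0$ such that $\dep(\tau_i)\geq3r$ and $T_i^*$ is $J$-roomy. We view $S(\tau_i)$ and $H(T_i^*)$ inside $Q_\infty$, as in \eqref{glue}. Let $v$ be the vertex of $c_i$. Let $M$ be the smallest label of $T_\infty$ seen between times $0$ and $i+2|\tau_i|$, and put
$$e=\ell(v)-M+1,\qquad B_i=\{b^*_k:|k|\leq e+J\}.$$
Note that $e>\dep(\tau_i)$. For $k\geq e$, the vertex $b_k^*$ is the first vertex after $\tau_i$ with label $\ell(v)-k<M$, so it lies on $\Gamma$.

\begin{proposition}\label{rewire}
For every long or short system $\mathcal S$ of $\tau_i$, there is a simple cycle $\Pi$ in $Q_\infty$, containing a path that we call its \emph{body}, with the following properties.
\begin{itemize}
\item[$(a)$] The body contains $\mathcal S$. Apart from the inner vertices of $\mathcal S$, it stays within distance $2r$ of $v$. If $\mathcal S$ is empty, the body is the boundary path from $b^*_{-2r}$ to $b^*_{2r}$.
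\item[$(b)$] Apart from the inner vertices of $\mathcal S$, all vertices of $\Pi$ come from $H(T_i^*)$ and are within distance $2$ of $B_i$.
\item[$(c)$] The cycle $\Pi$ contains at least two vertices of $\Gamma$.
\end{itemize}
\end{proposition}

\proof In this proof we index feet by the boundary of $H(T_i^*)$, which only changes their signs. The vertices $b_k^*$ with $|k|\leq3r$ are distinct in $Q_\infty$.

\textsc{The body.} We build a self-avoiding path from $b^*_{-2r}$ to $b^*_{2r}$. If $\mathcal S$ is short or empty, the intervals between the two feet of each arc are disjoint. We follow the boundary and replace each of these intervals by its arc.

Suppose that $\mathcal S$ is long, with feet $t_1<\dots<t_{2h}$. Put $t_0=-2r$ and $t_{2h+1}=2r$, and add a fictitious arc between these two points. The arcs now match the points $t_0,\dots,t_{2h+1}$ in pairs. We construct a second matching, whose pairs we call \emph{connectors}, such that the union of the two matchings is a single cycle.

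Start with the connectors $t_0t_1,\,t_2t_3,\dots,t_{2h}t_{2h+1}$, so that the union is a collection of disjoint cycles. Examine $l=1,3,\dots,2h-1$ in turn. When $l$ is examined, we have a connector $t_{l'}t_l$ with $l'<l$, and the connector $t_{l+1}t_{l+2}$. If they lie on the same cycle, do nothing. Otherwise replace them by $t_lt_{l+1}$ and $t_{l'}t_{l+2}$, which merges their two cycles. By induction, $t_0,\dots,t_{l+2}$ lie on one cycle after this step, so there is a single cycle at the end.

By construction, each final connector either joins two consecutive points or is a \emph{wide} connector $t_{l'}t_{l''}$ with $l''\geq l'+3$. The points under a wide connector are joined in consecutive pairs, and different wide connectors span disjoint intervals. Realize a connector between consecutive points by the boundary segment between them. Realize a wide connector by following the boundary from $t_{l'}$, then the bypass of $[t_{l'+1},t_{l''-1}]$, then the boundary up to $t_{l''}$. Consecutive points are at distance at least $J$. So the bypass has one end strictly between $t_{l'}$ and $t_{l'+1}$ and the other strictly between $t_{l''-1}$ and $t_{l''}$, and different bypasses are disjoint. The connectors are thus realized by disjoint paths in $H(T_i^*)$, which avoid the inner vertices of the slice. Deleting the fictitious arc leaves the body. All the bypassed intervals lie in $(-r,r)$, so $(a)$ holds.

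\textsc{The tail.} The bypass of $[-e,-2r-J]$ joins $b^*_{u'}$ to $b^*_{w'}$, where $-e-J<u'<-e$ and $-3r<w'<-2r$. It is disjoint from the bypasses used in the body. Since $|u'|>\dep(\tau_i)$, we have $b^*_{u'}=b^*_{|u'|}$ in $Q_\infty$. We close the body by going from $b^*_{-2r}$ to $b^*_{w'}$ along the boundary, then along this bypass, and then from $b^*_{|u'|}$ to $b^*_{2r}$ along the boundary. By the description of the identifications given after \eqref{glue}, the resulting cycle is simple. It satisfies $(b)$, and it contains the vertices $b_e^*$ and $b^*_{e+1}$ of $\Gamma$.\endproof

We need $\Gamma$ to stay away from the body. Say that the time $i$ is \emph{shielded} if $v$ has an ancestor $a$ with $\ell(a)\leq\ell(v)-3r$.

\begin{lemma}\label{shield}
If $i$ is shielded, then $\dgr(v,\Gamma)\geq3r$, and $\Gamma$ contains no vertex of $\tau_i$ whose label in $T_\infty$ is larger than $\ell(v)-3r$. In particular $\Gamma$ avoids the body of $\Pi$ and all the systems of $\tau_i$.
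\end{lemma}

\proof Let $w$ be a vertex of $\Gamma$. If the forward contour visits $w$ before $a$, then $w$ is not a descendant of $a$. So $w\notin\tau_i$, and $\dgr(v,w)\geq3r$ by \eqref{cactus}. Otherwise $\ell(w)\leq\ell(a)$, because the label of $w$ is a new minimum at the time of its first visit. Both claims follow.\endproof

\section{Favorable slices}\label{sec:better}

From now on we fix $\alpha\in(0,2/7)$ and $J\geq5$, and we set
$$\eps=\tfrac13\big(\tfrac27-\alpha\big),\qquad r=\lfloor n^\alpha\rfloor+2,\qquad R=n^{3/7},\qquad\Delta=\lfloor R\rfloor.$$
All statements are for large $n$. A finite labeled tree $\theta$ is \emph{regular} if
$$\dep(\theta)\geq3r,\qquad r^{4-\eps}\leq|\theta|\leq r^{4+\eps},\qquad\mathrm{height}(\theta)\leq r^{2+\eps},$$
and all its degrees are at most $r^\eps$. It is \emph{almost regular} if it satisfies the same conditions with the three upper bounds multiplied by $4$. Put
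$$\lambda(m)=\exp\big(\tfrac18\,m\,r^{-2-2\eps}-1\big).$$

\subsection{Sprinkling buds}

The next lemma says that the number of systems can be multiplied by $\lambda(m)$ at almost no cost in probability, even for rare trees.

\begin{lemma}\label{tilt}
Let $\kappa$ be a type, $m\geq0$ and $y\geq1$. Let $\mathcal A$ be the set of regular trees with $N_{\kappa,m}\geq y$, and let $\mathcal A^+$ be the set of almost regular trees with $N_{\kappa,m}\geq y\lambda(m)$. Then
$$\pi(\mathcal A^+)\ \geq\ \big(\pi(\mathcal A)/4\big)^{1+\eps}.$$
\end{lemma}

\proof Let $\delta=r^{-2-\eps}$. Given a tree $\theta$, let $(\xi_s)$ be independent Bernoulli variables with parameter $\delta$, indexed by its slots. Let $\theta^\xi$ be the tree obtained by inserting $\xi_s$ more buds in each slot $s$. Then $\red(\theta^\xi)=\red(\theta)$, and $\theta^\xi$ is almost regular whenever $\theta$ is regular.

\textsc{Gain.} Let $\theta\in\mathcal A$, and write $N=N_{\kappa,m}$. A system uses at most one edge of each bundle. All its edges belong to bundles, except possibly the last edge of a final system. Since an edge of a bundle can be replaced by any other edge of that bundle,
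$$N(\theta^\xi)\ \geq\ \sum_{\mathcal S}\ \prod_{s\text{ used by }\mathcal S}\Big(1+\frac{\xi_s}{k_s+1}\Big),$$
where the sum is over the systems counted by $N(\theta)$. Let $w_s\in[0,1]$ be the proportion of these systems that use the bundle $s$, so that $\sum_sw_s\geq m-1$. We have $k_s+1\leq2r^\eps$, and $\log(1+x)\geq x/2$ on $[0,1]$. Jensen's inequality gives
$$\log\frac{N(\theta^\xi)}{N(\theta)}\ \geq\ \sum_sw_s\log\Big(1+\frac{\xi_s}{k_s+1}\Big)\ \geq\ \frac1{4r^\eps}\sum_sw_s\xi_s.$$
The last sum has mean $\mu\geq\delta(m-1)$ and variance at most $\mu$. With probability at least $1/2$, it is at least $\mu-\sqrt{2\mu}\geq\mu/2-1$, and then $N(\theta^\xi)\geq N(\theta)\lambda(m)$. Hence
\begin{equation}\label{half}
P\big(\Theta\in\mathcal A,\ \Theta^\xi\in\mathcal A^+\big)\ \geq\ \pi(\mathcal A)/2.
\end{equation}

\textsc{Cost.} By \eqref{geom}, given $\red(\Theta)$, the law of $\Theta^\xi$ has density
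$$f=\prod_s\Big(1+\delta\big(12\cdot\mathbf 1_{k_s>k_s^0}-1\big)\Big)$$
with respect to that of $\Theta$. The factors are independent and have mean $1$. Their moments of order $\beta=1+1/\eps$ are at most $1+c\delta^2$. If $|\red(\Theta)|\leq r^{4+\eps}$, there are at most $3r^{4+\eps}$ factors, so $E[f^\beta\mid\red(\Theta)]\leq\exp(3cr^{-\eps})\leq2$. By H\"older's inequality, the left-hand side of \eqref{half} is at most
$$E\big[f\,\mathbf 1_{\Theta\in\mathcal A^+}\mathbf 1_{|\red(\Theta)|\leq r^{4+\eps}}\big]\ \leq\ 2\,\pi(\mathcal A^+)^{1/(1+\eps)}.\eqno\qed$$

\subsection{Beating the slice of the origin}

For a type $\kappa$ and $m\geq0$, define the random set of trees
$$\mathcal A_{\kappa,m}=\big\{\theta\text{ almost regular}:\ N_{\kappa,m}(\theta)\geq\lambda(m)\,N_{\kappa,m}(\Theta^\circ)\big\}.$$
It is a function of $\Theta^\circ$.

\begin{proposition}\label{beat}
With probability tending to $1$, for all types $\kappa$ and all multiples $m$ of $\Delta$ in $[0,n]$ such that $N_{\kappa,m}(\Theta^\circ)\geq1$, we have
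$$\pi(\mathcal A_{\kappa,m})\ \geq\ n^{-4/7-2\alpha-4\eps}.$$
\end{proposition}

\proof Call \emph{exit} of a tree a vertex with label $-3r$ that has no strict ancestor with this label, and let $\mathrm{ex}(\theta)$ be the number of exits. Let $u$ be an exit of $\theta$ which is a leaf, at height $h$. The probability that $\Theta^\circ=\theta$ with the spine ending at $u$ is $3^{-h}\,4^{-h}\,12^{-(|\theta|-h)}=2\pi(\theta)$. Therefore
\begin{equation}\label{density}
P(\Theta^\circ=\theta)\ \leq\ 2\,\mathrm{ex}(\theta)\,\pi(\theta).
\end{equation}

The length $h$ of the spine of $\Theta^\circ$, divided by $r^2$, converges in law to a positive and finite random variable. Given the spine, $2h$ independent copies of $\Theta$ are grafted on it. By the estimates recalled at the beginning of Section \ref{sec:trees}, and since degrees have geometric tails, $\Theta^\circ$ is regular with probability tending to $1$. Each grafted tree contains on average one exit, because it has on average one vertex in each generation and the labels along a branch form a recurrent random walk. So $\mathrm{ex}(\Theta^\circ)\leq r^{2+\eps}$ with probability tending to $1$.

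Let $\eta=\Delta n^{-1}r^{-2-2\eps}$. For given $\kappa$ and $m$, call a regular tree $\theta$ \emph{exceptional} if
$$\pi\big(\{\theta'\text{ regular}:N_{\kappa,m}(\theta')\geq N_{\kappa,m}(\theta)\}\big)\leq\eta.$$
The exceptional trees have total $\pi$-measure at most $\eta$, as we see by considering one that minimizes $N_{\kappa,m}$. There are at most $6n/\Delta$ pairs $(\kappa,m)$. By \eqref{density}, the probability that $\mathrm{ex}(\Theta^\circ)\leq r^{2+\eps}$ and that $\Theta^\circ$ is exceptional for one of these pairs is at most $12r^{-\eps}$.

If $\Theta^\circ$ is regular and not exceptional, Lemma \ref{tilt} gives $\pi(\mathcal A_{\kappa,m})\geq(\eta/4)^{1+\eps}$. We conclude by noting that $\eta\geq n^{-4/7-2\alpha-\eps}$ for large $n$.\endproof

\section{Proof of Theorem \ref{main}}\label{sec:proof}

A walk that stays within distance $n^\alpha$ of $\rho$ has all its labels larger than $-r$. So it is enough to show that
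\begin{equation}\label{goal}
\limsup_{n\to\infty}P\big(Z_n<\exp(n^{3/7})\,Z_n^r\big)\ \leq\ c\,J^{-1/2},
\end{equation}
with $c$ independent of $J$, and then to let $J\to\infty$. Choose $m_1,\dots,m_K$, as a function of $\Theta^\circ$, achieving the maximum in Lemma \ref{cut}, and write $\mathcal A_j=\mathcal A_{\kappa_j,m_j}$. If the maximum is zero then $Z_n^r=0$ and there is nothing to prove, so we only consider the event where it is positive.

\subsection{Locating the slices}

By Lemma \ref{rough}$(i)$ we can choose successively constants $a_1=2K,\ t_1,\ a_2,\ t_2,\dots,t_K,\ a_{K+1}$, depending only on $J$, with the following property. The sequences $(a_j)$ and $(t_j)$ are increasing, $t_1\geq1$, and with probability at least $1-1/J$ we have for all $j\leq K$
\begin{equation}\label{scales}
\sigma(\lceil a_jR\rceil)\leq t_jR^4\qquad\text{and}\qquad\max_{0\leq i\leq3t_jR^4}|\ell(c_i)|\leq a_{j+1}R/4.
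\end{equation}
Let $W_j$ be the set of integers in $(t_jR^4,2t_jR^4]$. Say that a time $i$ is \emph{good} if it is shielded and $T_i^*$ is $J$-roomy.

\begin{lemma}\label{find}
Outside an event of probability at most $cJ^{-1/2}+o(1)$, there is for every $j\leq K$ a good time $i_j\in W_j$ such that $\tau_{i_j}\in\mathcal A_j$.
\end{lemma}

\proof Let $\mathcal F$ be the $\sigma$-field generated by the forward exploration up to time $t_1R^4$ and by the trees grafted on the backward side, each with its labels taken relative to its root. Let $\mathcal E$ be the event that $\sigma(3r)\leq t_1R^4$ and that the conclusion of Proposition \ref{beat} holds. Since $r=o(R)$, its probability tends to $1$. It belongs to $\mathcal F$, and on $\mathcal E$ the tree $\Theta^\circ$, hence also the sets $\mathcal A_j$, are determined by $\mathcal F$. Fix $j$, and on $\mathcal E$ put
$$X=\#\{i\in W_j:\tau_i\in\mathcal A_j\},\qquad\mu=E[X\mid\mathcal F]=\#W_j\cdot\pi(\mathcal A_j).$$
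By Proposition \ref{beat}, $\mu\geq\frac12n^{8/7-2\alpha-4\eps}$.

\textsc{Second moment.} Consider an almost regular tree. Its vertices with at least $r^{4-\eps}$ descendants form a subtree with at most $4r^{2\eps}$ leaves. The bounds on height and degrees show that these vertices have at most $r^{2+5\eps}$ corners in total. So if $\tau_i\in\mathcal A_j$, at most $r^{2+5\eps}$ times $i'\in[i,i+2|\tau_i|]$ satisfy $\tau_{i'}\in\mathcal A_j$. On the other hand, the event $\{\tau_i\in\mathcal A_j,\ i+2|\tau_i|<i'\}$ is determined by $\mathcal F$ and the exploration up to time $i'$, and $\tau_{i'}$ is independent of these. Hence $E[X^2\mid\mathcal F]\leq\mu^2+2r^{2+5\eps}\mu$. By Chebyshev's inequality, on $\mathcal E$,
$$P(X\leq\mu/2\mid\mathcal F)\ \leq\ 8r^{2+5\eps}/\mu\ \leq\ n^{4\alpha-8/7+6\eps}\ =\ n^{-6\eps}.$$

\textsc{Bad times.} For $i\geq R^4$, the vertex of $c_i$ has at least as many ancestors as the number of spine vertices met by time $R^4$. This number is of order $R^2$, which is much larger than $r^2$. Given the shape of the tree, the labels of the ancestors form a random walk. So $i$ is shielded with probability tending to $1$, uniformly in $i\geq R^4$. By Lemma \ref{roomy} and the law of $T_i^*$, we get $P(i\text{ is not good})\leq cJ^{-3/2}+o(1)$.

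Let $Y$ be the number of times counted by $X$ that are not good. For $i\in W_j$, the tree $\tau_i$ is independent of $\mathcal F$ and of the event that $i$ is good, jointly. Therefore
$$E\big[\mathbf 1_{\mathcal E}\,Y/\mu\big]\ \leq\ \frac1{\#W_j}\sum_{i\in W_j}P(i\text{ is not good})\ \leq\ cJ^{-3/2}+o(1).$$
By Markov's inequality, $Y<\mu/2<X$ outside an event of probability $cJ^{-3/2}+o(1)$. Summing over the $K=16J+1$ values of $j$ proves the lemma.\endproof

\subsection{Building many walks}

We now assume that \eqref{scales} and the conclusion of Lemma \ref{find} hold, and that all degrees within distance $n$ of $\varnothing$ are at most $D=\lfloor n^\eps\rfloor$. This fails with probability at most $cJ^{-1/2}+o(1)$. The rest of the argument is deterministic.

\textsc{Annuli.} We claim that the vertices of $\tau_{i_j}$, and all vertices within distance $2$ of $B_{i_j}$, lie in the annulus
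$$A_j=\big\{x:\ a_jR-2\leq\dgr(\varnothing,x)<a_{j+1}R-2\big\}.$$
Indeed, the vertices of $\tau_{i_j}$ and of $B_{i_j}$ have a corner at a time at least $i_j$. By \eqref{scales} they descend from a spine vertex with label at most $-a_jR$, and \eqref{cactus} gives the lower bound.

For the upper bound, let $\Lambda=a_{j+1}R/4$. Since $r^{4+\eps}=o(R^4)$, the exploration of $\tau_{i_j}$ ends before time $3t_jR^4$, so all labels up to its end lie in $[-\Lambda,\Lambda]$. Recall that $M$ is the smallest of them. The iterated successors of any corner of $\tau_{i_j}$ reach $g_{1-M}$ in at most $2\Lambda+1$ steps, and $1-M\leq\Lambda+1$. Every vertex of $\tau_{i_j}$ or $B_{i_j}$ lies on one of these geodesics or on the next $J$ edges of $\Gamma$. It is thus within distance $3\Lambda+J+2$ of $\varnothing$, and the claim follows.

\textsc{Splicing.} For each $j\leq K$, choose any system $\mathcal S_j$ of $\tau_{i_j}$ counted by $N_{\kappa_j,m_j}(\tau_{i_j})$. For $j<K$, let $\Pi_j$ be the cycle that Proposition \ref{rewire} associates with $\mathcal S_j$. Let $\Pi_K$ be the cycle associated with the empty system of $\tau_{i_K}$. The cycle $\Pi_j$ and the system $\mathcal S_j$ lie in $A_j$. The annuli are disjoint, and $\Gamma$ crosses them in order, each along a single segment.

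Start at $\rho$ and follow $\Gamma$. For $j<K$, let $x_j$ and $y_j$ be the first and last vertices of $\Gamma$ on $\Pi_j$. They are distinct by Proposition \ref{rewire}$(c)$, and they are outside the body by Lemma \ref{shield}. So one of the two paths from $x_j$ to $y_j$ in $\Pi_j$ contains the whole body. We use it in place of the segment of $\Gamma$ from $x_j$ to $y_j$. When we first meet $\Pi_K$, we follow $\Pi_K$ to the starting point of the final system $\mathcal S_K$, which lies on its body, and then we follow $\mathcal S_K$. If $\mathcal S_K$ is empty, we stop on meeting $\Pi_K$.

By Proposition \ref{rewire}$(b)$ and Lemma \ref{shield}, the inner vertices of $\mathcal S_K$ are neither on $\Pi_K$ nor on $\Gamma$. The resulting walk is therefore self-avoiding. It also determines the systems. Indeed, $\mathcal S_j$ is the set of its edges that touch an inner vertex of $S(\tau_{i_j})$ whose label in $\tau_{i_j}$ is larger than $-r$. As $\tau_{i_j}\in\mathcal A_j$, the number of distinct walks we have built is at least
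\begin{equation}\label{many}
\prod_{j=1}^K\lambda(m_j)\,N_{\kappa_j,m_j}(\Theta^\circ).
\end{equation}

\textsc{Lengths.} Each of these walks makes at least $a_1R-3\geq r+K\Delta$ steps before entering $A_1$. By \eqref{sum}, its length is at least $n$.

Apart from the inner vertices of the systems, its vertices lie within distance $2$ of the first $a_{K+1}R$ vertices of $\Gamma$ or of one of the sets $B_{i_j}$. These sets have $O(R)$ elements, with a constant depending on $J$. So the length of the walk is at most $n+K\Delta+O(RD^2)\leq n+L$, where $L=\lfloor n^{3/7+3\eps}\rfloor$.

Keep only the first $n$ steps of each walk. All the walks stay within distance $a_{K+1}R\leq n$ of $\varnothing$, so at most $D^{L+1}$ of them have the same first $n$ steps. Combining this with \eqref{many} and Lemma \ref{cut}, we find
$$Z_n\ \geq\ \frac{\prod_j\lambda(m_j)}{D^{L+1}(D+1)^r(n+1)^K}\ Z_n^r.$$
The denominator is at most $\exp(n^{3/7+4\eps})$. By \eqref{sum} we have $\sum_jm_j\geq n/2$, so the numerator is at least
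$$\exp\big(\tfrac1{16}\,n\,r^{-2-2\eps}-K\big)\ \geq\ \exp\big(n^{1-2\alpha-\eps}\big)\ =\ \exp\big(n^{3/7+5\eps}\big).$$
Hence $Z_n\geq\exp(n^{3/7})Z_n^r$ for large $n$. This proves \eqref{goal} and Theorem \ref{main}.\qed

\section{Rounding, open questions}

\subsection{Proof of Theorem \ref{fk}}

Fix $q\geq1$ and $p\in(0,1)$, and let $x=p/(1-p)$. On a finite graph, the free random-cluster measure gives a set of open edges the weight $x^{\#\text{open edges}}\,q^{\#\text{clusters}}$. The wired measure is defined in the same way after identifying the boundary vertices. We write $\phi(f)$ for the probability that the edge $f$ is open. We use the standard comparison of boundary conditions \cite[Chapter 4]{Gri06}. In particular $\phi^1_{p,q}$ dominates $\phi^0_{p,q}$, so the two measures are equal as soon as
$$h_i=\phi^1_{p,q}(e_i)-\phi^0_{p,q}(e_i)\ \in[0,1]$$
vanishes for all $i\in\Z$.

\textsc{One slice.} For a finite labeled tree $\theta$, stop the slice $S(\theta)$ at the vertex with label $-\dep(\theta)-1$. This leaves a finite graph with $2\,\dep(\theta)+2$ boundary vertices. Let $\phi^0_\theta,\phi^1_\theta$ be its free and wired measures and let $\mathcal Z^0,\mathcal Z^1$ be their partition functions. The function $G=\log\mathcal Z^1-\log\mathcal Z^0$ satisfies
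$$|G|\leq(2\,\dep(\theta)+2)\log q,$$
and this bound depends only on $\red(\theta)$.

Insert a bud in a slot $s$, and let $f_s$ be an edge of the bundle of $s$. The new pendant edge multiplies both partition functions by $q+x$. The new parallel edge multiplies $\mathcal Z^b$ by $1+x(\gamma+(1-\gamma)/q)$, where $\gamma$ is the $\phi^b_\theta$-probability that the endpoints of $f_s$ are connected, possibly through the wiring if $b=1$. Conditioning on the other edges shows that $\phi_\theta^b(f_s)=p(\gamma+(1-\gamma)/q)$. So $G$ increases by
$$\nabla_sG=\log\frac{1-p+\phi^1_\theta(f_s)}{1-p+\phi^0_\theta(f_s)}\ \geq\ \frac{\phi^1_\theta(f_s)-\phi^0_\theta(f_s)}2.$$

Now take $\theta=\Theta$. By \eqref{geom},
$$E\big[\nabla_sG\mid\red(\Theta)\big]=E\big[G\cdot(12\cdot\mathbf 1_{k_s>k_s^0}-1)\mid\red(\Theta)\big].$$
The variables $12\cdot\mathbf 1_{k_s>k_s^0}-1$ are conditionally independent and centered, with variance $11$. Summing over $s$ and using the Cauchy--Schwarz inequality, we get
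\begin{equation}\label{aw}
E\Big[\sum_s\big(\phi^1_\Theta(f_s)-\phi^0_\Theta(f_s)\big)\,\Big|\,\red(\Theta)\Big]\ \leq\ c\,(\dep(\Theta)+1)\sqrt{|\red(\Theta)|+1}.
\end{equation}

\textsc{Averaging.} In $T_\infty$, call bud any leaf whose label is one more than that of its neighbor. If $c_i$ is the corner of a bud, then $e_i$ is pendant and $h_i=0$. Put $\tilde h_i=0$ if $c_{i-1}$ is the corner of a bud, and $\tilde h_i=h_i$ otherwise. Parallel edges have the same probability of being open, so it suffices to prove that $E[\tilde h_0]=0$.

The times $i\in[0,2|\tau_0|)$ with $\tilde h_i>0$ belong to distinct slots of $\tau_0$. By \eqref{glue}, the slice of $\tau_0$ meets the rest of $Q_\infty$ only along its boundary, so $h_i\leq\phi^1_{\tau_0}(e_i)-\phi^0_{\tau_0}(e_i)$. For $m\geq1$, inequality \eqref{aw}, H\"older's inequality and \eqref{tails} give
$$E\Big[\mathbf 1_{|\red(\tau_0)|\leq m}\sum_{0\leq i<2|\tau_0|}\tilde h_i\Big]\ \leq\ c\,\big\|\dep(\Theta)+1\big\|_{3/2}\,\Big\|\sqrt{\min(|\Theta|,m)+1}\,\Big\|_3\ \leq\ c\,m^{1/3}.$$
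By invariance under re-rooting, the left-hand side equals $E[\tilde h_0U_m]$, where
$$U_m=\#\big\{j\leq0:\ j+2|\tau_j|>0,\ |\red(\tau_j)|\leq m\big\}.$$

For each $l\geq1$, the spine vertices $s_0,\dots,s_l$ and the trees grafted on them form a tree $\tau_j$ with $j<0<j+2|\tau_j|$. So $U_m\geq k$ as soon as this tree has at most $m$ edges for $l=k$. By \eqref{tails}, for every $\eta>0$ we thus have $\limsup_mP(U_m<\eta\sqrt m)\leq c\eta$. Therefore
$$E[\tilde h_0]\ \leq\ \limsup_{m\to\infty}\Big(\frac{c\,m^{1/3}}{\eta\sqrt m}+P(U_m<\eta\sqrt m)\Big)\ \leq\ c\eta.$$
Since $\eta$ is arbitrary, $\phi^0_{p,q}=\phi^1_{p,q}$ almost surely.

Finally, $p\mapsto\phi^1_{p,q}(e_0)$ is a decreasing limit of continuous nondecreasing functions, so it is right-continuous. In the same way $p\mapsto\phi^0_{p,q}(e_0)$ is left-continuous. Their expectations coincide for every $p$, and are therefore continuous.\qed

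\subsection{Comments, questions}

The gap between $2/7$ and the heuristic value $1/3$ comes from the union bound in Proposition \ref{beat}. The sizes $m_j$ are chosen by the slice of the origin, which might be unusually favorable for these particular sizes. We must then search among about $r^2$ slices, hence up to distance about $r^{3/2}$. Some regularity of $N_{\kappa,m}$ in $m$ might remove this loss. A different idea seems necessary to reach the annealed exponent.

\begin{open}
Does the quenched self-avoiding walk on the UIPQ reach distance $n^{1/2-o(1)}$? Is its displacement $o(n)$?
\end{open}

Theorem \ref{fk} says that the Potts model on the UIPQ has no latent heat. It does not say that the magnetization is continuous.

\begin{open}
For $q>1$, does the random-cluster measure on the UIPQ have an infinite cluster at its critical point?
\end{open}

\end{document}
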